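# Glueball towers from tight key rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Buniy–Kephart model a glueball is a tight knot or link of flux tubes, and its mass is proportional to their length. The levels that those authors computed exactly belong to a ring carrying $k=1,2,3$ keys, and exact results for this family have stopped at $k=5$ since 2002. We prove that the six-key level is exactly $14\pi+6$ tube diameters. For every $k$ we prove that the level lies between $(2\pi+1)k$ and $(2\pi+1)k+2\pi$. Every knot or link heads a tower with this slope, about 430 MeV per key.

***Introduction.—*** Buniy and Kephart [1] proposed that the $f_J$ mesons are tightly knotted and linked chromoelectric flux tubes. A tube of fixed diameter has a fixed energy per unit length. The masses are therefore proportional to the knot energy, or ropelength, $\varepsilon$: the least total length of a link type, measured in tube diameters. The fit was later updated [2] with numerically tightened links [3]. Numerical tightening bounds $\varepsilon$ only from above, so a level is established only when a matching lower bound is proved.

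The three exact energies in [1] are $4\pi$, $6\pi+2$ and $8\pi+3$. They belong to the key rings $R_1,R_2,R_3$, where $R_k$ is an unknotted ring carrying $k$ meridian circles, its keys. Cantarella, Kusner and Sullivan [4] determined $\varepsilon(R_k)$ for $k\le5$, along with related links in which each ring threads at most five others. They bound each component separately. They observed that this stops being sharp at six keys, because the ring and its keys cannot all be shortest at once.

Critical configurations are known for every $k$ [5], but the gap between their length and the bound of [4] grows linearly in $k$. Recent work on many-component links still bounds components separately, and reports no progress on their competition [6]. Here we estimate the ring and its keys together. This closes the gap at $k=6$ and reduces it to at most $2\pi$ for all $k$.

***Knot energies.—*** Let the tubes have unit diameter. Their center lines are $C^1$ closed curves, and different components are at least a unit distance apart. Write $l(C)$ for the length of a component and $e(C)=l(C)-2\pi$ for its excess. We say that $K$ *threads* $C$ if their linking number is nonzero.

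In these units, the bound of [4] says that a component threading $k$ others has

$$e(K)\ge Q_k. \tag{1}$$

Here $Q_k$ is the least perimeter of the convex hull of $k$ plane points with mutual distances at least 1. One has $Q_1=0$, $Q_k=k$ for $2\le k\le5$, and $Q_6=4+\sqrt3$. For large $k$, $Q_k$ grows only like $\sqrt k$.

The upper bound comes from a known construction [4,5]. Take a horizontal regular $k$-gon with unit sides (a unit segment if $k=2$), and let $K$ be the boundary of its planar unit neighborhood. The keys are unit circles in vertical half-planes bounded by the symmetry axis, each centered on $K$ and passing through a vertex. The vertex is the point of its key nearest the axis, so the keys are at least 1 apart. The tubes are embedded, and

$$\varepsilon(R_k)\le 2\pi(k+1)+k. \tag{2}$$

We prove two lower bounds. If $K$ threads $C_1,\dots,C_k$, then

$$l(K)+\sum_{i=1}^k e(C_i)\ge k. \tag{3}$$

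If $k=6$, then also

$$l(K)+\max_i e(C_i)\ge 2\pi+6. \tag{4}$$

All excesses here are nonnegative, so (2)–(4) give our main result:

$$\boxed{\ \varepsilon(R_6)=14\pi+6,\qquad (2\pi+1)k\le\varepsilon(R_k)\le(2\pi+1)k+2\pi\quad(k\ge2).\ } \tag{5}$$

The proofs use only the distance between different components. They allow $K$ to be knotted and the keys to have any shape.

We need the increasing function

$$g(r)=\sqrt{r^2-1}-\arccos(1/r),\qquad g'(r)=\sqrt{1-r^{-2}},\qquad r\ge1 .$$

Up to a constant, it is the function used in [7] for shortest paths around a ball. Maximizing $r\sin a-a$ over $a$ gives

$$r\sin a\le a+g(r)\qquad(0\le a\le\pi/2). \tag{6}$$

A path from $z_0$ to $z_1$ that avoids the open unit ball about $x$ has

$$\text{length}\ \ge\ \angle z_0xz_1+\big|g(|z_1-x|)-g(|z_0-x|)\big|. \tag{7}$$

Indeed, write $z=x+ru$ with $|u|=1$. The Cauchy–Schwarz inequality gives $\sqrt{r^2|\dot u|^2+\dot r^2}\ge|\dot u|+g'(r)|\dot r|$, and integration gives (7).

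We also use the classical fact that a closed curve on the unit sphere which lies in no open hemisphere has length at least $2\pi$ [8].

***Many keys.—*** We prove (3) by giving each key a center on $K$ and showing that close centers force long keys.

*(a) Centers.* Let $K$ thread $C$. For $P\in K$, let $\Gamma$ be the curve on the unit sphere formed by the directions from $P$ to $C$. Call $P$ a *center* of $C$ if every component of the complement of $\Gamma$ has area at most $2\pi$.

To find a center, orient the curves to have positive linking number and parametrize $K$ periodically. Fix a ray from $K(0)$ that misses $C$. Consider the loop that arrives from infinity along this ray, follows $K$ to $K(s)$, and leaves along the ray of direction $w$. Let $n(s,w)$ be its linking number with $C$.

This integer is locally constant where it is defined, and for each $s$ it is undefined only on a curve of zero area. By dominated convergence, the area of $\{w:n(s,w)>0\}$ is continuous in $s$. Each period raises $n$ by the linking number, so this area comes arbitrarily close to both $0$ and $4\pi$. It therefore equals $2\pi$ for some $s$. Each component of the complement of $\Gamma$ then lies in $\{n>0\}$ or in $\{n\le0\}$, so $K(s)$ is a center.

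Centers have two useful properties. First, $\Gamma$ lies in no open hemisphere, so its length is at least $2\pi$.

Second, the curves $\Gamma_1,\Gamma_2$ of two keys, each seen from its own center, must intersect. Suppose they do not. Let $U_1$ be the component of $S^2\setminus\Gamma_1$ containing $\Gamma_2$, and define $U_2$ symmetrically. The set $S^2\setminus U_1$ is connected, contains $\Gamma_1$ and misses $\Gamma_2$, so it lies in $U_2$. Thus $U_1$ and $U_2$ are overlapping open sets covering the sphere. Their areas add to more than $4\pi$, a contradiction.

*(b) The cost of stretching a key.* Let $P$ be a center of $C$, let $x\in C$, and put $r=|x-P|$. We claim that

$$e(C)\ge2g(r). \tag{8}$$

Suppose further that a point $y$ is at distance at least 1 from $P$ and from all of $C$, and that the triangle $Pxy$ is obtuse at $y$. We claim that then

$$e(C)\ge2(1-\angle xPy). \tag{9}$$

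Since $\Gamma$ has length at least $2\pi$, there are two nonoverlapping arcs of $C$ that leave $x$ in opposite directions and have projections of length $\pi$. Unroll either arc into the plane, using distance from $P$ as the radius and projected length as the polar angle. This preserves length, and the unrolled arc avoids the open unit disk.

Put $a=\arccos(1/r)$. The part of the arc up to polar angle $a$ has length at least $r\sin a$, and the rest has length at least $\pi-a$. The sum is $\pi+g(r)$. Adding the two arcs proves (8).

For (9), put $m=|y-P|$ and $d=|y-x|$. Let $\gamma,\alpha,\beta$ be the angles of the triangle at $P,x,y$. Place $y$ at $(m,0)$ and let the polar angle of the unrolled arc run from $\gamma$ to $\pi+\gamma$. This reproduces the triangle in the plane.

The angle at $P$ between $y$ and a point of the original arc is at most the polar angle of the unrolled point. So, up to polar angle $\pi$, the unrolled arc also avoids the open unit disk about $(m,0)$. Cut it where it first meets the vertical line through $(m,0)$, and again where it first meets the vertical axis. The middle piece has length at least $m$. By (7), the first and last pieces have lengths at least $\beta-\pi/2$ and $\pi/2+\gamma$. The total is $\pi+m-\alpha$, so $e(C)\ge2(m-\alpha)$.

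It remains to check that $\alpha-\gamma\le m-1$. This is clear if $\alpha\le\gamma$. Otherwise $m>d\ge1$. Since $\alpha+\gamma<\pi/2$, the law of tangents gives

$$\alpha-\gamma\le2\tan\frac{\alpha-\gamma}2=2\,\frac{m-d}{m+d}\tan\frac{\alpha+\gamma}2\le m-1 .$$

*(c) Two keys.* Let an arc of $K$ of length $\lambda$ join centers $P_1,P_2$ of two keys with excesses $e_1,e_2$. We show that

$$\lambda+\tfrac12(e_1+e_2)\ge1. \tag{10}$$

By (a), there is a unit vector $u$ with $x_i=P_i+r_iu\in C_i$ for both $i$. For a point $P$ of the arc, put $m_i=|P-x_i|$. Let $\alpha_1,\alpha_2,\gamma$ be the angles of the triangle $x_1x_2P$ at these three vertices.

Suppose first that some $P$ has $\alpha_1,\alpha_2\le\pi/2$. Apply (7) about $x_1$ between $P_1$ and $P$, and about $x_2$ between $P$ and $P_2$. The two angles that appear are those from $u$ to $x_1-P$ and from $u$ to $x_2-P$, so their sum is at least $\gamma$. Using (8) and then (6),

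$$\lambda+\tfrac12(e_1+e_2)\ \ge\ \gamma+g(m_1)+g(m_2)\ \ge\ m_1\cos\alpha_1+m_2\cos\alpha_2=|x_1-x_2|\ge1 .$$

Otherwise, by continuity, the same angle is obtuse along the whole arc, say $\alpha_1$. Take $P=P_2$. Since $x_2-P_2$ is parallel to $u$, inequality (7) about $x_1$ gives $\lambda\ge\gamma$. Inequality (9), with $x=x_2$ and $y=x_1$, gives $e_2/2\ge1-\gamma$. This proves (10).

For $k\ge2$, order the $k$ centers cyclically along $K$ and sum (10) over consecutive pairs. The result is (3). For $k=1$, (3) is trivial.

***Six keys.—*** Suppose that (4) fails. After a small perturbation and dilation we may assume that $K$ is not planar. We use the flat spanning cones introduced in [4]. The new step is to move the apex until the cone is adapted to one particular key.

*(a) Flat cones.* For $o\notin K$, let $\Theta(o)$ be the length of the radial projection of $K$ onto the unit sphere about $o$. If $\Theta(o)=2\pi$, parametrize that projection by arclength as $u(\theta)$, and define a map from the plane to space by

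$$\phi(\rho e^{i\theta})=o+\rho\,u(\theta).$$

This map does not increase distances, and it is an isometry on each ray from the origin. The curve $K$ unrolls to a closed plane curve $\tilde K$ of the same length, whose polar angle increases monotonically through $2\pi$.

The segments from the origin to $\tilde K$ fill a region that $\phi$ maps onto a cone spanning $K$. Every $C_i$ meets this cone. Call the points of the region that map to $C_i$ the *punctures* of key $i$.

Each puncture is at distance at least 1 from $\tilde K$ and from the punctures of other keys, and $\tilde K$ winds once around it. Let $H$ be the convex hull of all punctures. The convex hull of $\tilde K$ contains the unit neighborhood of $H$, so

$$\operatorname{per}H\le l(K)-2\pi<6-\max_ie(C_i)\le6. \tag{11}$$

*(b) Exactly one key is buried.* Call a key *buried* if one of its punctures lies in the convex hull of punctures of other keys. Choose one puncture for each key. One of the six must lie in the hull of the rest, since a convex hexagon with sides at least 1 would violate (11). So some key is buried.

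Suppose two keys are buried, with buried punctures $p=(0,0)$ and $p'=(b,0)$, where $b\ge1$. The point $p$ lies in the hull of finitely many points of $H$ outside the open unit disk. Let $z=(-t,0)$ be the leftmost point of that hull on the horizontal axis.

If $t\ge1$, put $v^+=v^-=(-1,0)\in H$. If $t<1$, then $H$ contains a chord $v^+v^-$ of the unit circle through $z$, with $v^+$ on or above the axis and $v^-$ on or below it. Let the midpoint of this chord be at distance $h$ from $p$. Its scalar product with $z$ is $h^2$, so its first coordinate is at most $-h^2$. The chord has length $2\sqrt{1-h^2}\ge2-2h^2$. In both cases, with a subscript 1 denoting the first coordinate,

$$|v^+-v^-|-v^+_1-v^-_1\ge2 .$$

The mirror argument at $p'$ gives $w^\pm\in H$, above and below the axis, with

$$|w^+-w^-|+w^+_1+w^-_1\ge2+2b .$$

Now let $\tau_1,\dots,\tau_4$ be unit vectors in counterclockwise order. For any $z_1,\dots,z_4\in H$, with cyclic indices,

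$$\sum_j\tau_j\cdot(z_{j+1}-z_j)\le\operatorname{per}H .$$

To see this, note that the sum is largest when $z_j$ is a support point of $H$ in the direction $\tau_{j-1}-\tau_j$. Such points can be taken in cyclic order on $\partial H$, and the sum is then at most the perimeter of an inscribed polygon.

Apply this to $v^+,v^-,w^-,w^+$. Take the $\tau_j$ to point down the first chord, to the right, up the second chord, and to the left; a degenerate chord is counted as vertical. We get $\operatorname{per}H\ge4+2b\ge6$, contradicting (11). So exactly one key is buried.

*(c) Moving the apex.* The function $\Theta$ is continuous off $K$ and tends to zero at infinity. It is at least $2\pi$ on $\operatorname{conv}K\setminus K$, since the projection from such a point lies in no open hemisphere.

Moreover, $\Theta>2\pi$ near $K$. Let $o$ tend to $P\in K$. A short arc of $K$ around $P$ subtends an angle close to $\pi$. The projection of the rest of $K$ approaches its projection from $P$. The projection of $K\setminus\{P\}$ from $P$ joins two antipodal points, and it is longer than $\pi$ because $K$ is not planar.

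Let $U$ be the unbounded component of $\{\Theta<2\pi\}$, and let $Z$ be the component of $\mathbb R^3\setminus U$ containing $\operatorname{conv}K$. Then $Z$ is compact, and both $Z$ and its complement are connected. By the unicoherence of $\mathbb R^3$ [9], the boundary $\partial Z$ is connected. It lies in $\partial U$, so it misses $K$, and $\Theta=2\pi$ on it.

For each key, the set of apexes in $\partial Z$ at which it is buried is closed. This holds because the unrolled cone depends continuously on $o$, limits of punctures are punctures, and three punctures suffice to bury a point. By (b), these six closed sets partition the connected set $\partial Z$. Hence **the same key $C$ is buried for every apex in $\partial Z$**.

Let $P$ be a center of $C$. Since $K$ threads $C$, there is a point $x\in C\cap\operatorname{conv}K$. Follow the ray from $P$ through $x$ to a point $o\in\partial Z$ at or beyond $x$, and use this $o$ as the apex. Then $x$ lies on the segment $oP$. It therefore gives a puncture $x_0$ whose distance from the point $\tilde P\in\tilde K$ corresponding to $P$ is exactly $r=|x-P|$. By (8), $e(C)\ge2g(r)$.

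*(d) The position of $\tilde P$.* Choose one puncture for each of the other five keys. One of the six chosen points lies in the hull of the rest, and only $x_0$ can. So the other five are the vertices of a convex pentagon $Y$ containing $x_0$.

A side of $Y$ subtending an angle $\alpha$ at $x_0$ has length at least $\max\{1,2\sin(\alpha/2)\}$. The five angles sum to $2\pi$, so concavity of the sine gives $\operatorname{per}Y\ge4+\sqrt3$. By (11),

$$2g(r)\le e(C)<2-\sqrt3<2-\pi/2=2g(\sqrt2).$$

Thus $r<\sqrt2$. Every vertex $x_j$ is at distance at least 1 from both $\tilde P$ and $x_0$, so

$$(\tilde P-x_j)\cdot(x_0-x_j)>0. \tag{12}$$

By (11), every side of $Y$ is shorter than 2. Every point of $\partial Y$ is therefore less than a unit distance from a vertex. It follows that $x_0$ is interior to $Y$, and that $\tilde K$ lies outside $Y$ and winds once around it.

By (12), the point of $Y$ nearest to $\tilde P$ is not a vertex. Number the vertices counterclockwise so that this point lies on the side $x_5x_1$.

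The point $\tilde P$ lies in the sector between the rays from $x_0$ through $x_5$ and through $x_1$. Otherwise the outward normal from the side to $\tilde P$ would cross one of these rays beyond its vertex, say beyond $x_1$. That normal has positive scalar product with $x_1-x_0$. We would then have $(\tilde P-x_1)\cdot(x_1-x_0)>0$, contrary to (12).

*(e) The length of $\tilde K$.* Let $X$ be a convex polygon or a segment. For $z\notin X$, let $\vartheta(z)$ be the direction angle of the vector from the nearest point of $X$ to $z$. Let $\sigma(z)$ be the counterclockwise arclength coordinate of that nearest point on $\partial X$. Put $F_X=\vartheta+\sigma$, continued along paths.

The gradient of $F_X$ has norm 1 in the strip over a side, and norm $1/|z-v|$ in the wedge at a vertex $v$. We take $X$ to be $Y$, $[x_0,x_1]$ or $[x_5,x_0]$. All their vertices are punctures, so any arc of $\tilde K$ is at least as long as the increase of $F_X$ along it.

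All three sets contain $x_0$. Hence each $\vartheta$ stays within $\pi/2$ of the polar angle $\psi$ about $x_0$, and we use this to fix compatible branches. Let $\psi$ run from $\psi_0$ to $\psi_0+2\pi$ as $\tilde K$ goes from $\tilde P$ back to $\tilde P$.

During this circuit $F_Y$ increases by one full period. So $\tilde K$ passes first through a point $A$ on the outward normal to $x_1x_2$ at $x_1$, and then through a point $B$ on the outward normal to $x_4x_5$ at $x_5$. We choose them so that their values of $F_Y$ lie within this period. Four sides of $Y$ lie between them, so

$$l(AB)\ge\vartheta_B-\vartheta_A+4 .$$

For the arc from $\tilde P$ to $A$, use $X=[x_0,x_1]$ with $\sigma=0$ at $x_0$. The point of $X$ nearest to $A$ is $x_1$, so $F_X(A)=\vartheta_A+|x_1-x_0|\ge\vartheta_A+1$.

By (12), the point of $X$ nearest to $\tilde P$ is not $x_1$. If it is $x_0$, then $F_X(\tilde P)=\psi_0$. Otherwise put $a=\pi/2-\angle\tilde Px_0x_1$. By the sector property in (d), $F_X(\tilde P)=\psi_0-a+r\sin a$, which is at most $\psi_0+g(r)$ by (6). In either case

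$$l(\tilde PA)\ge\vartheta_A-\psi_0+1-g(r).$$

The mirror argument with $X=[x_5,x_0]$ gives

$$l(B\tilde P)\ge\psi_0+2\pi-\vartheta_B+1-g(r).$$

Adding the three arcs,

$$l(K)\ge2\pi+6-2g(r)\ge2\pi+6-e(C).$$

This contradicts the assumed failure of (4), and completes the proof of (5).

***Model.—*** The bounds constrain more of the spectrum than the key rings alone.

First, the slope $2\pi+1$ is universal. Let $J$ be any knot or link. Form $J_k$ by adding $k$ meridian keys, distributed among the components in any way. Then

$$(2\pi+1)k\le\varepsilon(J_k)\le(2\pi+1)k+c(J), \tag{13}$$

with $c(J)$ independent of $k$ and of the distribution. The lower bound is (3), applied to each component of $J$ with its own keys.

For the upper bound, arrange $J$ so that each component has a U-shaped loop rising vertically above the rest. Scale the arrangement so that a tube of diameter 4 is embedded. Lengthen each loop, and stack its keys on the two legs as horizontal unit circles at unit spacing. Up to a bounded total, each key costs $2\pi$ for itself and 1 for the tube that it threads.

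Second, consider links of $n\ge3$ tubes whose linking graph is connected. This graph joins two components when they have nonzero linking number. Let $\varepsilon_n$ be the lowest energy among these links. Then

$$\varepsilon_n=(2\pi+1)n-1\quad(3\le n\le7),\qquad (2\pi+\tfrac12)n\le\varepsilon_n\le(2\pi+1)n-1\quad(n\ge3). \tag{14}$$

The upper bounds come from $R_{n-1}$. For the lower bounds, choose a spanning tree of the linking graph.

The degrees of its non-leaf vertices sum to at least $n-1$. If no degree exceeds 5, then (1) gives a total excess of at least $n-1$. For $n\le7$ the only other tree is the star with six leaves, which is covered by (4).

For general $n$, group each non-leaf vertex with its $m$ adjacent leaves. The isoperimetric inequality gives $Q_m\ge\pi(\sqrt m-1)$. By (1) and (3), the total excess of the group is at least

$$\max\{2,\ \pi(\sqrt m-1),\ m-2\pi\}\ge\tfrac12(m+1).$$

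The three terms cover $m\le3$, $4\le m\le14$ and $m\ge14$, respectively. Summing over the groups proves (14). The bound (1) alone gives only $2\pi n$ plus a term of order $\sqrt n$.

To convert to masses we use the central values of the fit in [1], $E=(23.4+59.1\,\varepsilon)$ MeV. The six-key state, which is the lightest level of seven tubes in the sense of (14), lies at about 2980 MeV. Every tower (13) has mean spacing $59.1(2\pi+1)\approx430$ MeV. With the one-parameter fit $E=57.14\,\varepsilon$ MeV of [2], these values become 2860 MeV and 416 MeV. Table 1 compares the old and new bounds.

***Discussions and conclusions.—*** A ring can be shortened by crowding the strands that it threads into a two-dimensional cluster. This is why the bound (1) grows only like $\sqrt k$. The keys must then stretch to reach around the ring. For six keys, the stretching costs at least as much as the crowding saves. For any number of keys, the net saving is at most $2\pi$.

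To our knowledge, $R_6$ is the first nonsplit link whose ropelength has been determined exactly outside the reach of the componentwise bound of [4]. We have not determined $\varepsilon(R_k)$ exactly for $k\ge7$. With seven keys, two can be buried at once, and one apex need not be adapted to both. The bound (3) already beats (1) at $k=19$, where $Q_{19}\le12$, but we claim no improvement for $7\le k\le18$.

These are results about the energy functional of [1]. We have made no new fit to hadron data and have not included the curvature corrections of [2]. The masses quoted above carry all the physical uncertainties of the model.

**References**

[1] R. V. Buniy and T. W. Kephart, *A model of glueballs*, Phys. Lett. B **576**, 127 (2003), hep-ph/0209339.

[2] R. V. Buniy, J. Cantarella, T. W. Kephart and E. Rawdon, *The tight knot spectrum in QCD*, Phys. Rev. D **89**, 054513 (2014), arXiv:1212.1500.

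[3] T. Ashton, J. Cantarella, M. Piatek and E. Rawdon, *Knot tightening by constrained gradient descent*, Exp. Math. **20**, 57 (2011), arXiv:1002.1723.

[4] J. Cantarella, R. B. Kusner and J. M. Sullivan, *On the minimum ropelength of knots and links*, Invent. Math. **150**, 257 (2002), math/0103224, Sec. 3. Lengths there are in tube radii and are twice ours.

[5] J. Cantarella, J. H. G. Fu, R. Kusner, J. M. Sullivan and N. C. Wrinkle, *Criticality for the Gehring link problem*, Geom. Topol. **10**, 2055 (2006), math/0402212, Sec. 7.1.

[6] A. R. Klotz, *Tight bounds for tight links: ropelength of $T(Q,Q)$ torus links*, arXiv:2603.02416; *LLM-assisted advances in the ropelength problem*, arXiv:2611.14234.

[7] E. Denne, Y. Diao and J. M. Sullivan, *Quadrisecants give new lower bounds for the ropelength of a knot*, Geom. Topol. **10**, 1 (2006), math/0408026.

[8] R. A. Horn, *On Fenchel's theorem*, Amer. Math. Monthly **78**, 380 (1971).

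[9] K. Kuratowski, *Topology*, Vol. II (Academic Press, 1968). Unicoherence means that two closed connected sets covering $\mathbb R^3$ have connected intersection.

**Table 1.** Bounds on $\varepsilon(R_k)$. The previous lower bound is $2\pi(k+1)+Q_k$. In the last two rows it is estimated from above using hexagonal clusters, which give $Q_{91}\le30$ and $Q_{1027}\le108$.

| $k$ | Previous lower bound [4] | New lower bound | Upper bound (2) |
|---|---|---|---|
| 6 | $14\pi+4+\sqrt3\approx49.71$ | $14\pi+6\approx49.98$ | $14\pi+6$ |
| 91 | at most 608.1 | 662.77 | 669.05 |
| 1027 | at most 6567.2 | 7479.83 | 7486.11 |
| large $k$ | $2\pi k+O(\sqrt k)$ | $(2\pi+1)k$ | $(2\pi+1)k+2\pi$ |
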